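# Which Toric Orientifolds Have Dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which O3/O7 orientifolds of toric Calabi–Yau threefold singularities are described by a brane tiling, and we construct a tiling whenever one exists. Tilings with fixed points exist exactly when the toric diagram has at most four sides of odd lattice length. Tilings with fixed lines exist exactly when a reflection-symmetric diagram has even height or obeys a linear bound on its width. We also classify glide orientifolds, and show that shift orientifolds, previously thought to break supersymmetry, preserve it for every diagram that is centrally symmetric about a lattice point. Finally, a trace formula for the number of $SO/Sp$ factors shows that the bound of four odd sides holds in every quiver phase, toric or not.

## 1. Introduction

D3-branes at orientifolded singularities give gauge theories with orthogonal and symplectic groups and tensor matter. They are used to study supersymmetry breaking, D-brane instantons and S-duality. For toric singularities the standard tool is due to Franco, Hanany, Krefl, Park, Uranga and Vegh [1]. One takes a dimer [2] with an involution that has fixed points or fixed lines, and reads off the quotient theory. The charges and anomalies of these quotients were analysed further in [3,4].

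The method needs a symmetric dimer as input, and [1] does not determine when there is one. Retolaza and Uranga [5] found that fixed points require at most four sides of odd lattice length, and that fixed lines require a reflection symmetry of the toric diagram. They proposed these conditions as criteria for existence. Tatitscheff [6] showed by a parity argument that the second is not sufficient, and asked for sufficient conditions. García-Valdecasas, Meynet, Pasternak and Tatitscheff [7] examined the two involutions without fixed loci. They introduced glide orientifolds, gave a necessary condition for them, and concluded that the shift always breaks supersymmetry.

Two other lines of work are close. García-Etxebarria and Heidenreich [8] describe toric orientifolds of isolated singularities with any number of sides by coupling quivers to strongly coupled sectors. Ishii, Nolla de Celis and Ueda [9] construct symmetric dimers for symmetric polygons, but their symmetries preserve the arrows of the quiver, whereas an orientifold reverses them.

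This paper solves the existence problem for all toric singularities, isolated or not. Let $\Delta$ be the toric diagram of a singularity $\mathcal M$. Let $\sigma$ be a holomorphic involution with $\sigma^*\Omega=-\Omega$. Up to conjugation, $\sigma$ normalizes the torus action [8, §2.2], and we assume that it does. It then induces a symmetry $g$ of $\Delta$, which is the identity, a central inversion or a reflection.

For a reflection, choose coordinates in which $g$ is $x\to-x$. The lattice points lie in rows $y\in\mathbb Z$ with unit spacing, and $\Delta$ spans $0\le y\le h$. Let $\ell(y)$ be the width of $\Delta$ at height $y$, and put $a=\ell(0)$, $b=\ell(h)$. Set $\kappa=1$ if adjacent rows are offset by $1/2$, and $\kappa=0$ otherwise.

**Theorem 1.** *A consistent dimer with an involution of the indicated type realizes $\sigma$ if and only if the condition in the last column holds.*

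| $g$ | Involution of the dimer | Condition |
|---|---|---|
| identity | four fixed points | at most four sides of $\Delta$ have odd lattice length |
| reflection | fixed lines (two if $\kappa=0$, one if $\kappa=1$) | $h$ is even, or $\ell(y)\le a(y+1)+b(h-y+1)$ for $0\le y\le h$ |
| reflection | glide | $\kappa=0$, and $a,b$ are even |
| inversion | shift | always |

When the first condition fails, one might hope to find the orientifold in a non-toric Seiberg dual phase. Our second result excludes this.

**Theorem 2.** *Let $g$ be the identity, and let the sides of $\Delta$ have lattice lengths $n_i$. In any quiver phase that admits an orientifold projection realizing $\sigma$, the number of $SO/Sp$ factors is*
$$4-\sum_i\nu_i,$$
*where $\nu_i=1$ if $n_i$ is odd and $\nu_i\in\{0,2\}$ if $n_i$ is even. In particular, no such phase exists if more than four sides are odd.*

The paper is organized as follows. In §2 we collect background, relate signs to geometric actions, and set up a construction of dimers. Fixed points are treated in §3, fixed lines in §4, and shifts and glides in §5. Theorem 2 is proved in §6, and we conclude in §7.

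## 2. Background on dimers and involutions

### 2.1 Dimers and mesons

A dimer is a bipartite graph on $\mathbb T^2=\mathbb R^2/\Lambda$ whose faces are discs. Faces give gauge factors and edges give bifundamental fields $X_e$. White and black nodes give superpotential terms of opposite signs. We allow two-valent nodes, which are mass terms.

A zigzag path turns maximally right at white nodes and maximally left at black nodes. A dimer is *consistent* [10] if no zigzag is homologically trivial and, in the plane, no zigzag uses an edge twice and no two zigzags pass through two common edges in the same order. In particular, distinct zigzags of the same homology class share no edge. We use three standard facts about consistent dimers.

- **(D1)** The homology classes of the zigzags are the primitive inward normals to the unit boundary segments of $\Delta$. Each perfect matching determines a lattice point of $\Delta$ [10,11].
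- **(D2)** Each corner of $\Delta$ has a unique perfect matching. The matchings at the two ends of a side differ exactly by the zigzags of that side [11, §3.4].
- **(D3)** The path algebra modulo F-terms is a non-commutative crepant resolution of the coordinate ring $R$ of $\mathcal M$. It is the endomorphism algebra of a sum of rank one toric modules, and its centre is $R$ [12].

A quiver path $\gamma$ defines a function $\gamma(p)\ge0$, the number of its arrows in the perfect matching $p$. For a closed path this is an integral affine function $\mu$ on $\Delta$, whose gradient is the homology class of the path. The corresponding meson is the monomial $\chi^\mu\in R$. The loop around any node gives $\mu=1$, and we write $\omega=\chi^1$.

### 2.2 Involutions and signs

An involution normalizing the torus acts as
$$\sigma^*\chi^\mu=\theta(\mu)\,\chi^{g\mu},\qquad \theta(\mu+g\mu)=1,$$
where $\theta$ is a character of the lattice of integral affine functions. The form $\Omega$ is $\omega$ times the logarithmic volume form. Hence $\sigma^*\Omega=-\Omega$ means
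$$\theta(1)=-\det g. \tag{2.1}$$

An orientifold involution $\iota$ of a dimer must reverse the arrows of the quiver. There are two possibilities [1,7]:

- It preserves the orientation of $\mathbb T^2$ and exchanges colours. It is then a point reflection or a shift.
- It reverses the orientation and preserves colours. It is then a line reflection or a glide.

It sends a meson of class $\lambda$ to one of class $-\iota_*\lambda$. This gives the correspondence between the first two columns of Theorem 1.

A *projection* based on $\iota$ is a map $\tau(X_e)=c_eX_{\iota e}$ that reverses products, preserves the superpotential $W$, and satisfies
$$c_ec_{\iota e}=\epsilon_f\epsilon_{f'}\quad\text{for } e:f\to f',\qquad \epsilon_f=\epsilon_{\iota f}=\pm1. \tag{2.2}$$
The sign $\epsilon_f$ is the symmetry of the Chan–Paton matrix. An invariant face gives $SO$ or $Sp$ for $\epsilon_f=+1$ or $-1$. A dimer *realizes* $\sigma$ if it has a projection acting on $R$ as $\sigma^*$.

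**Lemma 1.** *If $\iota$ induces $g$ on $\Delta$, then the dimer realizes every O3/O7 involution $\sigma$ that induces $g$.*

*Proof.* Choose nonzero $c_e$ whose product around each closed path $\mu$ is $\theta(\mu)$. Then $\tau$ acts on $R$ as $\sigma^*$. It sends the term of a node to $\theta(1)$ times the term of the image node. By (2.1), $\theta(1)=-1$ exactly when $\iota$ exchanges colours, so $\tau W=W$.

The product of $c_ec_{\iota e}$ around any cycle is $\theta(\mu+g\mu)=1$. Hence $c_ec_{\iota e}=\epsilon_f/\epsilon_{f'}$ for some nonzero numbers $\epsilon_f$. Replacing $e$ by $\iota e$ shows that $\epsilon_f\epsilon_{\iota f}$ is constant, and we scale it to $1$. On invariant faces this gives $\epsilon_f=\pm1$. The rescaling $c_e\to c_eu_f/u_{f'}$ preserves $\theta$ and multiplies $\epsilon_f$ by $u_f/u_{\iota f}$. We use it to set $\epsilon_f=1$ on all other faces. ∎

Theorem 1 is thus reduced to the existence of symmetric graphs.

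As a check, we recover the sign rule of [1]. Let $\iota$ exchange colours, and let $W$ have $N_W$ terms. Multiplying over white nodes gives $\prod_ec_e=(-1)^{N_W/2}$. An invariant edge leaving $f$ has tensor sign $c_e\epsilon_f$, and an invariant face has an odd number of outgoing arrows. By (2.2), $\prod_ec_e$ is therefore the product of the signs of the fixed points.

### 2.3 Dimers from families of curves

We use the wiring description of dimers of Fock and Marshakov [13], adapted to include vertical zigzags. Take coordinates $(t,s)$ with
$$\Lambda=\mathbb Z(0,1)+\mathbb Z(1,\kappa/2),$$
where $\kappa=0$ unless $g$ is a reflection. We call $t$ the time.

A *family* is a $\Lambda$-periodic set of graphs $s=z(t)$, lifted from finitely many closed curves with primitive classes $(q,p)$, $q>0$. All meetings must be crossings of exactly two curves. The family is *taut* if any two graphs meet at most once. Straight lines, perturbed near multiple points, form a taut family.

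At each time, label the curves from bottom to top by consecutive integers. A crossing exchanges two adjacent labels. The times of crossings in different $\Lambda$-orbits can be varied slightly and independently. A translation $\lambda\in\Lambda$ shifts labels by
$$d(\lambda)=\sum(q\lambda_s-p\lambda_t), \tag{2.3}$$
where the sum runs over the closed curves.

Take two families $\mathcal R$ and $\mathcal L$ with the same $n=\sum q$. Take also a step function $\psi(t)\in\frac12\mathbb Z$, with jumps $\pm\frac12$ away from crossing times, such that
$$\psi(t+1)-\psi(t)=\tfrac12\Big(\sum_{\mathcal L}p-\sum_{\mathcal R}p\Big).$$
Assign height $i-\psi(t)$ to label $i$ of $\mathcal R$, and height $i+\psi(t)$ to label $i$ of $\mathcal L$. By (2.3), $\Lambda$ acts in the same way on both sets of heights. Now build a periodic graph.

1. Draw horizontal *wires* at heights $\mathbb Z+\psi(t)$.
2. For each crossing, join the two corresponding wires by a vertical *rung*. An $\mathcal R$-rung is black below and white above. An $\mathcal L$-rung is white below and black above.
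3. At each jump of $\psi$, draw a vertical *column* on which the wires end. For an upward jump, wires from the left end on white nodes and wires from the right on black nodes. For a downward jump, reverse the colours.
4. Between consecutive nodes of equal colour on a wire, insert a two-valent node of the other colour.

We require that there be no *collision*, meaning that no $\mathcal R$-rung coincides with an $\mathcal L$-rung. Two such rungs may share an endpoint, where their colours agree.

**Lemma 2.** *The zigzags of this graph are the curves of $\mathcal R$ running right, the curves of $\mathcal L$ running left, and the columns, running in the direction of the jump. If both families are taut and the zigzag classes span the plane, the graph is a consistent dimer.*

*Proof.* By the turning rule, a right-moving zigzag crosses each $\mathcal R$-rung that it reaches and ignores $\mathcal L$-rungs. A left-moving zigzag does the opposite. At a column, both move by the half step prescribed by their heights. The column itself is a zigzag.

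Two zigzags from one family share only the rung of their crossing. Zigzags from different families run oppositely in time, so they meet common edges in opposite orders. A column meets each curve once. These are the consistency conditions.

Zigzags with independent classes must meet. The graph is therefore connected and contains two independent cycles, so its faces are discs. ∎

## 3. Dimers with fixed points

Necessity of the condition on odd sides is due to [5], and also follows from Theorem 2. We prove sufficiency.

Choose a basis of $\Lambda$ in which no zigzag class is vertical. Classes with $q>0$ go into $\mathcal R$, the negatives of the others go into $\mathcal L$, and $\psi=0$. For a side of length $n_i$, draw $\lfloor n_i/2\rfloor$ generic pairs of parallel lines exchanged by $(t,s)\to(-t,-s)$. For each odd side add one invariant line.

Identify the four fixed points with $\Lambda/2\Lambda$. An invariant line of class $v$ passes through two of them, which differ by $v$ modulo 2. Either of the two such pairs may be chosen. The classes of the odd sides sum to zero modulo 2. With at most four odd sides, the possibilities and our choices are as follows, where $u,v$ are distinct nonzero classes.

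| Classes modulo 2 | Pairs of fixed points |
|---|---|
| none | none |
| $u,u$ | $\{0,u\}$ twice |
| $u,v,u+v$ | the triangle $0,\ u,\ u+v$ |
| $u,v,u,v$ | the square $0,\ u,\ u+v,\ v$ |
| $u,u,u,u$ | $\{0,u\}$ twice and $\{v,u+v\}$ twice |

In every case each fixed point lies on zero or two lines. The reflection acts freely elsewhere, so symmetric perturbations remove all triple points.

The reflection about the origin acts on labels by $i\to j_{\mathcal R}-i$ in one family and $i\to j_{\mathcal L}-i$ in the other. Each constant is even exactly when one curve of that family passes through the origin. Hence $j_{\mathcal R}\equiv j_{\mathcal L}$ modulo 2. Shifting the labels of $\mathcal L$ makes them equal, so the whole symmetry group acts identically on both sets of heights.

A collision involving a crossing away from the fixed points is removed by varying its time symmetrically. If both crossings are at fixed points, they are preserved by the same point reflection. Four lines would then pass through its centre, which we have excluded.

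Lemma 2 gives a consistent dimer with toric diagram $\Delta$. The point reflection turns each rung upside down within its own family, so it exchanges colours. This proves the first row of Theorem 1.

## 4. Dimers with fixed lines

### 4.1 The criterion and some examples

For odd $h$, the condition in Theorem 1 is
$$\ell(y)\le a(y+1)+b(h-y+1),\qquad 0\le y\le h. \tag{4.1}$$

- The $L^{aba}$ theories have $h=1$ and always satisfy (4.1), in agreement with [1].
- For $a=b=0$ it always fails. This is the parity obstruction of [6].
- For $a=b=1$ it reads $\ell(y)\le h+2$. Octagons with row widths $1,\ell,\ell,1$, with $\ell$ odd, have fixed lines for $\ell=3,5$ but not for $\ell\ge7$. The case $\ell=3$ is the Octagon of [14].
- The pentagon with corners $(1,0),(3,-1),(2,2),(-1,3),(0,1)$ is symmetric under exchange of the coordinates, and this is its only nontrivial symmetry. It has $h=3$, $a=1$, $b=0$ and $\ell(1)=4>2$. It also has five odd sides, so it has no orientifold dimer of any type.

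In the proof, a class $(t,s)$ is the gradient of $tx+sy$, and $\iota$ acts by $s\to-s$. By (D1) there are $a$ zigzags of class $(0,1)$ and $b$ of class $(0,-1)$. The others form pairs $(q,p)$, $(-q,p)$ with $q>0$. Put $m=(a-b)/2$. Summing over the pairs gives
$$\sum q=h,\qquad \sum p=-m,\qquad 2m\equiv\kappa h \pmod 2. \tag{4.2}$$
The ratios $p/q$, in decreasing order, are the successive slopes of $\ell(y)/2$.

### 4.2 The bound is necessary

Suppose that a consistent dimer has fixed lines and that $h$ is odd. We find a meson whose holomorphy implies (4.1).

**Invariant zigzags.** Draw zigzags as strands that cross edges at their midpoints and cut the corners of faces. No edge crosses a fixed line, since its ends have different colours. A fixed line therefore consists of nodes, edges and chords of invariant faces.

A strand can cross a fixed line in two ways. At the midpoint of an edge, it meets its own image. At a corner at the end of a chord, it is invariant and its direction is reversed. Invariant strands have class $(0,\pm1)$. Conversely, a strand of class $(0,\pm1)$ has the same class as its image, so it cannot cross in the first way. Thus the invariant strands are exactly these $a+b$ strands, and in the plane each crosses each fixed line once.

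In the quotient $\mathbb T^2/\iota$, an annulus or a Möbius band, each invariant strand becomes an arc joining ends of chords. The arcs and chords together form closed curves. We measure their winding by the change in $t$.

Take a path across the quotient, from a node at $s=0$ to a node at $s=1/2$. Strands separate the regions around nodes from the interiors of faces, so this path crosses an even number of strands. The non-invariant strands project to closed curves of total winding $\sum q=h$, which is odd. Hence the curves made of arcs and chords also have odd total winding. One of them has winding $k\ne0$.

**A path along each arc.** Let $\alpha$ be a zigzag of class $(0,1)$. Let $p_1,p_2$ be the matchings at the ends of the bottom side of $\Delta$. By (D2), $\iota$ exchanges them.

Number the faces at the successive corners of $\alpha$ so that its edges give arrows $f_j\to f_{j+1}$. Each such arrow belongs to exactly one of $p_1,p_2$. The arrows $f_{j-1}\to f_j\to f_{j+1}$ lie on the loop around a node. The rest of that loop is a *return path* $f_{j+1}\to f_{j-1}$, which avoids both matchings. Following return paths once around $\alpha$ gives a meson with primitive gradient that vanishes at $p_1,p_2$. It is nonnegative on $\Delta$, so it is the function $y$.

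For any $j'<j$, there is a path $\gamma$ from $f_j$ to $f_{j'}$ made of return paths and at most one arrow of $\alpha$. Take these faces to be the invariant faces at the ends of the arc of $\alpha$. On the torus, $\iota\gamma$ leads back to the first face. The closed path formed by $\gamma$ and $\iota\gamma$ has the same gradient as $y$. Its value at $p_1$ is $\gamma(p_1)+\gamma(p_2)\le1$. Therefore
$$\gamma+\iota\gamma\le y+1.$$
For a zigzag of class $(0,-1)$, the same argument gives $\gamma+\iota\gamma\le h-y+1$.

**The meson.** Follow the closed curve of winding $k$. For each arc use $\gamma$ or $\iota\gamma$, whichever runs in the required direction. This gives a meson $\mu$. Each arc is used at most once, so on $\Delta$
$$\mu+\iota\mu\le a(y+1)+b(h-y+1).$$
The gradient of $\mu$ has first component $k$, so $\mu-\iota\mu=2kx$. Both $\mu$ and $\iota\mu$ are nonnegative on $\Delta$. Hence $2|x|\le\mu+\iota\mu$, which gives (4.1).

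### 4.3 Construction for even height

Let $\mathcal R$ be a taut family with the classes $(q,p)$, with inequivalent crossings at distinct times modulo 1. Let $\mathcal L$ be its mirror image, in which the image of label $i$ has label $-i$.

Give $\psi$ a total of $a$ upward and $b$ downward jumps per period, all within a short interval free of crossings. By (4.2), $m$ is an integer, so we can take $\psi$ integral outside these intervals.

The $\mathcal R$-rungs at a given time join heights $w$ and $w+1$, where $w$ runs over one class modulo $n=h$. Their images join $-w-1$ and $-w$. A collision would require $2w+1\equiv0$ modulo $n$, which is impossible for even $n$.

Reversing heights exchanges the two kinds of rung and preserves colours. Lemma 2 gives the required dimer.

### 4.4 Construction for odd height

Assume (4.1) and put $n=h+1$. We add one auxiliary curve, and later cut it up to produce all the invariant zigzags.

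**The auxiliary curve.** By (4.2), $(1,m)\in\Lambda$. Let $\Gamma$ be the closed curve $s=mt$. Define the integer
$$K=\sum\max(p-mq,0)=\max_y\Big(\frac{\ell(y)-a}{2}-my\Big).$$
Condition (4.1) is equivalent to $K\le bn/2$. By (4.2) we also have $\sum\max(mq-p,0)=K+mn$.

Choose continuous nondecreasing functions $\varphi_\pm$ with $\varphi_\pm(t+1)=\varphi_\pm(t)+1$. Within a period, $\varphi_-$ increases only on $[0,\frac12]$ and $\varphi_+$ only on $[\frac12,1]$. Represent each class $(q,p)$ by an *ordinary curve*
$$z(t)=z_0+mt+(p/q-m)\,\varphi_\pm(t),$$
where the sign is that of $p/q-m$. The difference of any two such functions is monotone. For generic intercepts, and after removing triple points, they form a taut family.

In the first half period, $\Gamma$ crosses $K+mn$ ordinary curves upward. In the second it crosses $K$ downward. Put $\delta=bn/2-K\ge0$. Near $t=\frac12$, push $\Gamma$ and its translates up across $\delta$ more ordinary curves and back down. In each period the label of $\Gamma$ now rises $an/2$ times and then falls $bn/2$ times. Divide these steps into $a+b$ consecutive *blocks* of $n/2$ steps.

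**The graph.** Let $\mathcal R$ consist of the ordinary curves and $\Gamma$, with inequivalent crossings at distinct times. Give $\Gamma$ label $0$ at $t=0$. Let $\mathcal L$ be the mirror image. Since $\sum_{\mathcal R}p=0$, we can take $\psi=0$. As $n$ is even, there are no collisions. The fixed lines are the wires at heights in $\frac n2\mathbb Z$.

Between consecutive blocks, $\Gamma$ runs along a fixed wire together with its mirror image. No rung meets the interior of this stretch, since such a rung or its mirror image would move $\Gamma$. Delete every such stretch, including its two-valent node if it has one. Its end nodes remain trivalent, and the graph remains symmetric.

The deletion leaves the ordinary zigzags unchanged. It joins $\Gamma$ to its mirror image at both ends of each block. Each block thus becomes one zigzag $\alpha$, made of alternating right-moving and left-moving pieces, with one piece in each band between consecutive fixed wires. Its class is $(0,1)$ for a rising block and $(0,-1)$ for a falling block. We now have exactly the zigzag classes of $\Delta$.

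**Consistency.** Ordinary zigzags meet one another as in Lemma 2. Zigzags from different blocks occupy disjoint time intervals. No $\alpha$ intersects itself, because its pieces lie in different bands.

It remains to compare $\alpha$ with an ordinary zigzag $z$. By mirror symmetry we may take $z$ right-moving. We treat a rising block; for a falling block, exchange above and below. Number the pieces of $\alpha$ from bottom to top. During the block, $z$ can pass a right-moving piece only from above to below.

Suppose that $z$ meets piece $j$ and later meets piece $j'>j$. One of the pieces $j,j+1$ is right-moving. The curve $z$ is below that piece just after the first meeting and above it just before the second. This is impossible, so $z$ meets the pieces in decreasing order.

Moreover, $z$ meets each right-moving piece at most once, and runs opposite to each left-moving piece. Hence $z$ and $\alpha$ meet their common edges in opposite orders. The faces are discs by the argument of Lemma 2. This proves the second row of Theorem 1.

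## 5. Dimers without fixed loci

### 5.1 Shift orientifolds

Let $g$ be a central inversion. Then $\mu+g\mu$ is twice the value of $\mu$ at the centre of $\Delta$. If the centre is not a lattice point, some $\mu$ has $\mu+g\mu=1$. This forces $\theta(1)=1$, contrary to (2.1), so there is no O3/O7 involution of this kind.

If the centre is a lattice point, such an involution exists. In suitable torus coordinates it is
$$\sigma:(z_1,z_2,\omega)\longmapsto(z_1^{-1},z_2^{-1},-\omega). \tag{5.1}$$

To construct the dimer, choose a basis with no vertical zigzag class, and let $\mathcal R$ be a taut family with the classes having $q>0$. Their sum is, up to a quarter turn, the vector joining two opposite corners of $\Delta$. It therefore lies in $2\Lambda$, and (2.3) is always even.

Pick $\lambda\in\Lambda\setminus2\Lambda$, and set $\mathcal L=\mathcal R+\lambda/2$ and $\psi=0$. Label $\mathcal L$ so that translation by $\lambda/2$ takes label $i$ of $\mathcal R$ to label $i+d(\lambda)/2$ of $\mathcal L$. It then acts on the labels of $\mathcal L$ by the same shift.

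A collision would require two crossings of $\mathcal R$ whose times and labels differ by $(\lambda_t/2,d(\lambda)/2)$. They lie in different $\Lambda$-orbits, since $\lambda/2\notin\Lambda$, so varying their times removes the collision. The shift exchanges the two kinds of rung, and hence exchanges colours. Lemmas 1 and 2 prove the last row of Theorem 1.

This contradicts the general conclusion of [7] that shifts break supersymmetry. That conclusion does hold when all $c_e=1$. It also holds when the centre is not a lattice point, as for the conifold.

The resulting theories have only unitary gauge factors. Their tensors come in symmetric–antisymmetric pairs, with anomaly $(N+4)+(N-4)=2N$, the same as the two parent edges. Equal ranks therefore cancel the non-abelian anomalies without flavour branes.

### 5.2 Example: the cone over $dP_3$

The $dP_3$ hexagon has six odd sides, so it has no dimer with fixed points. Consider the toric phase obtained by dualizing one node of its twelve-field phase [15]:
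$$\begin{aligned}
W={}&X_{23}X_{34}X_{45}X_{56}Y_{62}+X_{24}X_{46}X_{62}+X_{52}X_{21}X_{15}+X_{63}X_{31}X_{16}\\
&-X_{23}X_{31}X_{15}X_{56}X_{62}-Y_{62}X_{21}X_{16}-X_{34}X_{46}X_{63}-X_{52}X_{24}X_{45}.
\end{aligned}$$
Let $\iota$ reverse arrows and exchange $1\leftrightarrow4$, $2\leftrightarrow6$, $3\leftrightarrow5$, with $X_{62}\leftrightarrow Y_{62}$. It exchanges each positive term with the term below it, and fixes no face or edge. It is therefore a shift.

Take $c_e=-1$ on $X_{62},Y_{62},X_{52},X_{63}$ and $c_e=1$ elsewhere. Each term contains exactly one of these four fields, so $\tau W=W$. The quotient has gauge group $U(N)_2\times U(N)_3\times U(N)_4$. Up to normalization, its superpotential is
$$W=\operatorname{tr}\big(X_{23}X_{34}X_{45}X_{23}^{T}Y_{62}-X_{24}X_{46}Y_{62}^{T}+X_{34}X_{46}X_{52}^{T}-X_{24}X_{45}X_{52}\big).$$
Here the indices $5$ and $6$ are conjugate to $3$ and $2$, and $Y_{62}$ is a symmetric plus an antisymmetric tensor. The geometric action is (5.1), which restricts to the Cremona involution on the del Pezzo surface.

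### 5.3 Glide orientifolds

A glide requires a rectangular lattice, so $\kappa=0$ [7]. It preserves the classes $(0,\pm1)$. An invariant zigzag would have its direction reversed, and would contain a fixed point. These zigzags are therefore paired, so $a$ and $b$ are even.

Conversely, assume these conditions. Take a taut family $\mathcal R$ with the classes $(q,p)$ of §4.1, with no two crossing times differing by $\frac12$ modulo 1. Let $\mathcal L$ be its image under $(t,s)\to(t+\frac12,-s)$, in which the image of label $i$ has label $-i$. There are no collisions.

Give $\psi$ a total of $a/2$ upward and $b/2$ downward jumps per half period, with $\psi(t+\frac12)=\psi(t)+m/2$. By (2.3) and (4.2), the glide takes label $i$ of $\mathcal L$ to label $m-i$ of $\mathcal R$. On both families it therefore acts on heights as $w\to m/2-w$. It preserves the graph and its colours, which proves the third row of Theorem 1.

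In particular, the polygons with $a=b=0$ and odd $h$, which have no fixed line dimer, all have glide dimers. By Lemma 1, these realize every O3/O7 involution inducing the given reflection. No strongly coupled sector is needed for these geometric actions, a possibility raised in [6].

## 6. Beyond toric phases

### 6.1 Quiver phases

From now on $g$ is the identity, and $R$ is completed at the singular point. Let $\Delta$ have $r$ sides and lattice perimeter $P=\sum n_i$.

By a *quiver phase* we mean a non-commutative crepant resolution [16]. This is an algebra $\mathcal A=\operatorname{End}_R(E)$, with $E$ reflexive, that is Cohen–Macaulay and has finite global dimension. We take $E=E_1\oplus\dots\oplus E_F$ with distinct indecomposable summands, one for each gauge node. This class contains all dimers and is closed under mutation, the algebraic form of Seiberg duality [18]. We use the following results.

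- **(N1)** $\mathcal A$ is 3-Calabi–Yau [17]. The Euler form of its simple modules, $A_{ij}=\sum_k(-1)^k\dim\operatorname{Ext}^k(S_i,S_j)$, is therefore antisymmetric.
- **(N2)** Any two quiver phases are derived equivalent by an $R$-linear equivalence [19].
- **(N3)** At a prime of height at most two, an $\mathcal A$-module that is reflexive over $R$ is projective [18].

An orientifold projection gives an anti-automorphism of $\mathcal A$ that acts on $R$ as $\sigma^*$. It permutes the nodes by some $\pi$, and the number of $SO/Sp$ factors is $\operatorname{tr}\pi$. We compute this trace on the image and the cokernel of $A$ separately.

Reversal of arrows gives $\pi A\pi^{-1}=-A$. Since $A$ is real and antisymmetric, it is invertible on its image. So $\pi$ is conjugate to $-\pi$ there, and has trace zero. Hence
$$\operatorname{tr}\pi=\operatorname{tr}\big(\pi\mid\operatorname{coker}A\big), \tag{6.1}$$
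with rational coefficients throughout.

The dimension of the cokernel is the familiar count of regular and fractional branes [20]:
$$\dim\operatorname{coker}A=P-2. \tag{6.2}$$
Indeed, by (N2) it suffices to check this for a dimer. There $A$ is, up to sign, the intersection matrix of the face boundaries on the closed mirror surface [21]. That surface has one face for each of the $P$ zigzags, so its genus $G$ satisfies $2-2G=P-F$. Face boundaries and zigzags span the rational cycles of the graph, and zigzags bound on the mirror surface. Thus $A$ has rank $2G$, which gives (6.2).

### 6.2 The charges of a node

Side $i$ of $\Delta$ corresponds to a curve in $\mathcal M$ with transverse geometry $\mathbb C^2/\mathbb Z_{n_i}$. After completion at the generic point of this curve, a reflexive module $N$ splits into rank one modules labelled by $j\in\mathbb Z_{n_i}$. Let $m_i(j)$ be their multiplicities, and define
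$$\Phi(N)=\big(\operatorname{rk}N,\ \det N,\ m_1,\dots,m_r\big).$$
Here $\det N\in\operatorname{Cl}(R)\otimes\mathbb Q$. Let $V$ be the rational vector space of such tuples satisfying $\sum_jm_i(j)=\operatorname{rk}N$ for every $i$.

**Lemma 3.** *The map sending node $j$ to $\Phi(E_j)$ identifies $\operatorname{coker}A$ with $V$.*

*Proof.* For reflexive $N$, take a finite projective resolution of the $\mathcal A$-module $\operatorname{Hom}(E,N)$. It comes from a complex
$$0\to E^d\to\dots\to E^0\to N\to0,$$
in which each $E^k$ is a sum of summands of $E$. By (N3), the complex splits at every non-maximal prime. Therefore
$$\Phi(N)=\sum_k(-1)^k\Phi(E^k),$$
and the image of our map contains every $\Phi(N)$.

Applied to a dimer, this also shows that the class group is generated by toric divisors after completion. Completion is injective on class groups, so $\operatorname{Cl}(R)$ has its usual rank $r-3$. Thus
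$$\dim V=1+(r-3)+\sum_i(n_i-1)=P-2.$$

Next we show that the toric modules $\mathcal O(D)$, $D\in\mathbb Z^r$, span $V$. The label of $\mathcal O(D)$ at side $i$ is $D_i-D_{i+1}$ modulo $n_i$. A linear functional vanishing on all of them gives an identity
$$\beta_0+\beta(D)+\sum_i\eta_i(D_i-D_{i+1})=0,$$
where $\beta$ is linear and $\eta_i$ is a function of mean zero on $\mathbb Z_{n_i}$. Boundedness forces $\beta=0$. The remaining terms expand in the characters $D\mapsto\zeta^{D_i-D_{i+1}}$, with $\zeta^{n_i}=1$ and $\zeta\neq1$. These are nontrivial and pairwise distinct, so the functional is zero. Our map is therefore onto.

Finally, the alternating sum of the projective resolution of a simple module is a row of $A$. That resolution also splits at every non-maximal prime, so the map kills the image of $A$. Comparing dimensions with (6.2) completes the proof. ∎

### 6.3 Counting the invariant nodes

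The anti-automorphism gives an $R$-algebra isomorphism
$$\operatorname{End}(E^\vee)=\mathcal A^{\rm op}\cong\operatorname{End}(\sigma^*E).$$
The homomorphisms from $E^\vee$ to $\sigma^*E$ over this algebra form a rank one reflexive $R$-module $J$. The evaluation map $E^\vee\otimes J\to\sigma^*E$ is an isomorphism at height one primes, where the algebra is a matrix algebra. Taking reflexive hulls and separating summands gives
$$\sigma^*E_{\pi(j)}\cong(E_j^\vee\otimes J)^{\vee\vee}.$$

Since $\sigma$ lies in the torus, it fixes all toric divisors and does not change $\Phi$. If $J$ has label $l_i$ at side $i$, then $\pi$ acts on $V$ by
$$\operatorname{rk}\to\operatorname{rk},\qquad \det\to\operatorname{rk}\cdot[J]-\det,\qquad m_i(j)\to m_i(l_i-j).$$

Let $t_i$ be the number of solutions of $2j=l_i$ in $\mathbb Z_{n_i}$. The rank contributes $1$ to the trace, and the class group contributes $-(r-3)$. The functions of mean zero on $\mathbb Z_{n_i}$ contribute $t_i-1$. By (6.1) and Lemma 3,
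$$\operatorname{tr}\pi=1-(r-3)+\sum_i(t_i-1)=4-\sum_i(2-t_i).$$
For odd $n_i$ we have $t_i=1$, and for even $n_i$ we have $t_i\in\{0,2\}$. Setting $\nu_i=2-t_i$ proves Theorem 2.

The formula agrees with the examples of [1]. It gives one $SO/Sp$ factor for $\mathbb C^3/\mathbb Z_3$ and the SPP, none for the conifold and $L^{1,5,2}$, and two or none for $\mathbb C^2/\mathbb Z_2\times\mathbb C$. For $dP_2$ and $dP_3$ it would give $-1$ and $-2$. Their toric orientifolds are therefore not quotients of any quiver phase of the parent theory. This is compatible with the deconfined descriptions of [8], which are not quotients of this kind.

## 7. Conclusions

We have given necessary and sufficient conditions, in terms of the toric diagram, for every type of orientifold dimer. The constructions are explicit, and one symmetric dimer realizes all O3/O7 involutions with the same action on the diagram. For involutions that act trivially on the diagram, dimers lose nothing: some quiver phase realizes the orientifold if and only if a dimer does. Shifts provide a further supersymmetric class, which includes a three-node orientifold of $dP_3$.

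Two limitations remain. When a reflection admits neither fixed lines nor a glide, we have excluded dimers but not non-toric phases. Also, dimers with fixed loci may need flavour branes to cancel anomalies, as in [1]. Criteria for when these can be avoided are given in [4].
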